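# Ordering Temperatures of the Half-Filled SU($N$) Hubbard Model for Arbitrary $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the dynamical mean-field equations of the half-filled SU($N$) Hubbard model on the Bethe lattice for an arbitrary number of components. For every even $N$ and every repulsion $0<U<\infty$, we prove that the free energy is minimized by an antiferromagnetic solution below a positive temperature. At large even $N$ we locate the first-order transition, which lies a distance of order $\sqrt N$ below the Mott point. For every odd $N$, we show that a paramagnetic Fermi liquid becomes unstable at a nonzero temperature $T_c$, even at $U=\infty$. In that limit the $1/N$ expansion gives $\ln(D/T_c)\simeq16N/15$, where $D$ is the half-bandwidth.

---

Ultracold fermions with several internal states make the number of components $N$ an adjustable parameter of a correlated system. A six-component Mott insulator and its antiferromagnetic (AF) correlations have been observed with $^{173}$Yb [1], and the Néel transition has been reached for $N=2$ [2]. This raises the question of how the ordering temperature depends on $N$.

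Yanatori and Koga [3] studied this question at half filling for $N\le6$, solving dynamical mean-field theory (DMFT) [4] by quantum Monte Carlo. They found a first-order transition from the metal to the AF state for $N=4$ and $6$ (for $N=4$ see also Ref. [5]) and argued that it persists at larger even $N$. For $N=3$ they found $T_c\to0.015D$ as $U\to\infty$. They could not determine $T_c$ accurately for $N=5$, and conjectured that a nonzero limit is common to all odd $N$.

The closest analytic results on ordering concern $N=2$. Kopietz [6] obtained $T_c>0$ in infinite dimensions for small $U$, assuming a Fermi liquid and convergent perturbation theory. Mishra and Senthilkumar [7] proved Néel order on finite-dimensional lattices for sufficiently large $U$. The large-$N$ and rotor theories of Refs. [8,9] treat the paramagnetic Mott transition.

Here we remove the restriction on $N$. All results concern DMFT, and they have three different standings. The bound (4) for even $N$ is proved without assumptions on the paramagnetic state. The instability for arbitrary odd $N$ follows from exact identities, provided that the paramagnet is a local Fermi liquid, which we do not prove. The formulas (17), (22) and (23) are leading terms of a $1/N$ expansion, without rigorous remainder bounds.

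We consider

$$
\mathcal H=-\sum_{\langle ij\rangle,\alpha}t_{ij}\,c^\dagger_{i\alpha}c_{j\alpha}+\frac U2\sum_i\Big(n_i-\frac N2\Big)^2 \tag{1}
$$

with colors $\alpha=1,\dots,N$ on the Bethe lattice of infinite coordination. The density of states is semicircular, with half-width $D=2t$. DMFT replaces a site of sublattice $\gamma=A,B$ by an impurity with hybridization $\Delta_{\gamma\alpha}=t^2G_{\bar\gamma\alpha}$. A hybridization is called causal if its spectral measure is non-negative.

The ordered states of Ref. [3] are invariant under sublattice exchange combined with particle-hole conjugation, so that $\Delta_{B\alpha}(\tau)=\Delta_{A\alpha}(\beta-\tau)$ with $\beta=1/T$. For such states the DMFT equations are the stationarity conditions of the free energy (compare Ref. [10])

$$
\Phi[\Delta]=-T\ln\mathcal Z[\Delta]+\frac1{2t^2}\sum_\alpha\int_0^\beta\Delta_\alpha(\tau)^2\,d\tau , \tag{2}
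$$

where $\Delta_\alpha=\Delta_{A\alpha}$ and $\mathcal Z$ is the impurity partition function.

A paramagnetic solution has $G_\alpha(i\omega_n)=-ig_n$, with $g_n$ real and odd in $\omega_n$. A staggered perturbation is $\delta\Delta_\alpha(i\omega_n)=a_\alpha v_n$, with $v$ real and even. For $\sum_\alpha a_\alpha=0$ and $\sum_\alpha a_\alpha^2=1$, it changes $\Phi$ at second order by $TQ(v)/2t^2$, where

$$
Q(v)=v\cdot(1-K)v,\qquad K=K^{\alpha\alpha}-K^{\alpha\alpha'},\qquad 
K^{\alpha\alpha'}_{nm}=-t^2\frac{\partial G_\alpha(i\omega_n)}{\partial\Delta_{\alpha'}(i\omega_m)} , \tag{3}
$$

and $\alpha'\ne\alpha$ in the definition of $K$. The paramagnet is unstable if $Q(v)<0$ for some $v$.

We begin with an even number of components.

**Theorem.** *There is an absolute constant $C$ with the following property. Let $N\ge2$ be even, $0<U<\infty$, and*

$$
0<T<D\exp\!\big[-CN^2(U/D+D/U)^6\big]. \tag{4}
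$$

*Then every paramagnetic solution is unstable. The minimum of $\Phi$ over causal hybridizations is attained at an AF solution, in which $N/2$ colors have a hybridization $\Delta(\tau)$ and the others have $\Delta(\beta-\tau)\not\equiv\Delta(\tau)$.*

The proof uses a Ward identity to produce an almost critical mode at each frequency scale. These modes all couple to high frequencies with the same sign, so a stable paramagnet can support only a bounded number of scales. The combination of a positive measure with spectral flow is borrowed from Vafa and Witten [11].

*Proof.* Set $t=1$ and take $T\le1$. Below, $c$ and $C$ denote positive absolute constants.

Decouple the interaction by a real Gaussian field $\varphi(\tau)$ coupled to $i(n-N/2)$. Each color contributes a determinant $\zeta(\varphi)$, which is real by particle-hole symmetry. For even $N$,

$$
P(\varphi)\propto\zeta(\varphi)^N\exp\Big(-\int\varphi^2d\tau/2U\Big)
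$$

is therefore a probability weight. We denote its averages by $\langle\cdot\rangle$.

The Green function at fixed $\varphi$ is $-iR$, where $R=M^{-1}$ and $M=i\partial_\tau+\varphi+g$ is Hermitian. Here $g$ is diagonal in frequency. A traceless perturbation leaves $P$ unchanged at first order, so

$$
g_n=\langle R_{nn}\rangle,\qquad K_{nm}=\langle|R_{nm}|^2\rangle\ge0 . \tag{5}
$$

Suppose that the paramagnet is stable. The symmetric matrix $K$ has non-negative entries and commutes with $\omega_n\to-\omega_n$, so its norm is approached on even vectors. Hence $\|K\|\le1$, and $Q\ge0$ on all of $\ell^2$.

In particular $g_n^2\le K_{nn}\le1$. The spectral representation gives $|g_n|\le1/|\omega_n|$, and shows that $\omega g(\omega)$ increases and $g(\omega)/\omega$ decreases for $\omega>0$. For $\nu=2\pi kT>0$ it follows that

$$
b_n\equiv g_{n+k}-g_n\quad\text{obeys}\quad |b_n|\le2\min(1,\nu/|\omega_n|),\qquad\sum_nb_n=0 . \tag{6}
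$$

*(i) The local susceptibility is bounded.* Let $r_n=\sum_mK_{nm}$. Then $\chi=T\sum_nr_n$ is the local spin-flip susceptibility, which is finite at $T>0$. We claim that

$$
\chi\le X\equiv20(1+U). \tag{7}
$$

When the bath is written as a chain, the impurity is the end site of an open chain. Thus $\zeta$, and $\zeta R(\tau,\tau')$ up to a $\varphi$-independent phase, are sums of $\exp(i\int\varphi\xi)$ over occupation histories $\xi(\tau)=\pm\frac12$ with non-negative weights [12]. The product $\zeta^N|R(\tau,\tau')|^2$ is a sum of the same kind, with $\xi$ a signed sum of $N$ histories.

Put $\vartheta=\int_\tau^{\tau+s}\varphi$. In the Gaussian average, inserting $\cos\vartheta$ multiplies each term by $e^{-Us/2}\cosh(U\int_\tau^{\tau+s}\xi)\ge e^{-Us/2}$. Therefore

$$
\langle|e^{i\vartheta}-1|^2|R(\tau,\tau')|^2\rangle\le Us\,\langle|R(\tau,\tau')|^2\rangle .
$$

Next integrate $(i\partial_\tau+\varphi)R=1-gR$ from $\tau$ to $\tau+s$. This shows that the kernel $R(\tau+s,\tau')-e^{i\vartheta}R(\tau,\tau')$ has Hilbert–Schmidt norm at most $\sqrt{\beta s}+s\|R\|_{\rm HS}$. The two estimates give

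$$
\sum_n|e^{i\omega_ns}-1|^2\,r_n\le3\beta\big[(Us+s^2)\chi+s\big]. \tag{8}
$$

Average this over $0<s<s_0=1/[12(1+U)]$. For $|\omega_n|\ge2/s_0$ the average of $|e^{i\omega_ns}-1|^2$ is at least $1$. These rows of $K$ thus sum to at most $\beta(\chi+1)/4$, and so do the corresponding columns. Since $\|K\|\le1$, the remaining block sums to at most its dimension, which is at most $2\beta/\pi s_0+1$. Hence $\chi\le(\chi+1)/2+2/\pi s_0+1$, which implies Eq. (7).

*(ii) The vector $|b|$ is almost critical.* Let $S$ shift the frequency index by $k$. It commutes with $\varphi$, so $S^\dagger MS=M+\nu+b$. The averaged diagonal of the resolvent identity is the Ward identity

$$
-b=\Gamma(\nu\mathbf 1+b),\qquad\Gamma_{nm}=\langle R_{n+k,m+k}R_{mn}\rangle , \tag{9}
$$

where $\mathbf 1$ has all entries equal to one. The matrix $\Gamma$ is Hermitian and satisfies $|\Gamma_{nm}|^2\le K_{n+k,m+k}K_{nm}$. In particular $\sum_{nm}|\Gamma_{nm}|\le\beta X$.

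Pair Eq. (9) with $b$ and with $\mathbf 1$, and use $\sum_n b_n=0$. This gives $b\cdot\Gamma b=-\|b\|^2+\nu^2\,\mathbf 1\cdot\Gamma\mathbf 1$. The entrywise bound and $\|K\|\le1$ give $2|b\cdot\Gamma b|\le\|b\|^2+|b|\cdot K|b|$. Therefore

$$
Q(|b|/\nu)\le2\beta X . \tag{10}
$$

*(iii) The vector $b$ is not small.* A gauge transformation shows that $i\partial_\tau+\varphi$ has eigenvalues $\omega_j+\bar\varphi$, where $\bar\varphi$ is the time average of $\varphi$. Since $g$ and $b$ are compact, the ordered eigenvalues of $M+xb$ can be labeled by this asymptotic form, continuously in $x\in[0,1]$.

Call them $\epsilon_j$ at $x=0$. At $x=1$ they are $\epsilon_{j+k}-\nu$, because $M+b=S^\dagger MS-\nu$. Each of the $k$ branches with $\epsilon_j<0<\epsilon_{j+k}$ therefore crosses zero, unless $\epsilon_{j+k}\le\nu$. There are at most $\nu^2\,\mathrm{Tr}R^2$ such exceptions.

A crossing at $x$ gives an eigenvalue $-1/x$ of $|b|^{1/2}R|b|^{1/2}\operatorname{sgn}b$. By Schur's inequality, the number of crossings is at most the squared Hilbert–Schmidt norm of this operator. Averaging, we obtain

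$$
k\le|b|\cdot K|b|+\nu^2\beta X\le\|b\|^2+2\pi k\nu X. \tag{11}
$$

Thus $\|b\|^2\ge k/2$ whenever $\nu\le2E$, where $E=1/(8\pi X)$.

Let $I_\nu$ be the set of $n$ with $\nu/q\le|\omega_n|\le q\nu$ and $|\omega_n+\nu|\ge\nu/q$. By Eq. (6), the other indices contribute at most $Ck/q$ to $\|b\|^2$. Fix an absolute integer $q$ for which this is at most $k/4$. Then $\sum_{I_\nu}b_n^2\ge k/4$, and consequently

$$
\sum_{n\in I_\nu}\frac{|b_n|}\nu\ge\frac\beta{16\pi},\qquad\quad |g_n|\ge c_0\quad\text{for }|\omega_n|\le E, \tag{12}
$$

with an absolute constant $c_0>0$. The first bound uses $|b_n|\le2$. For the second, note that $I_\nu$ has at most $4qk$ elements. Hence $|g|\ge1/(8\sqrt q)$ somewhere in $[\nu/q,(q+1)\nu]$. The monotonicity of $\omega g$ and $g/\omega$ carries this bound, up to an absolute factor, to $\omega_{k-1}\in[\nu/2,\nu]$.

*(iv) The scales can be combined.* Take $\nu_j=2\pi T(2q^2)^{j-1}$ for $j=1,\dots,J$, where $J$ is the largest integer with $q\nu_J\le E$. The sets $I_{\nu_j}$ are disjoint, and $\ln(E/T)\le C(J+1)$. Our aim is to bound $J$.

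Define $v=\max_j|b^{(j)}|/\nu_j$ entrywise, where $b^{(j)}$ belongs to $\nu_j$. Because $K_{nm}\ge0$,

$$
Q(\max(f,f'))+Q(\min(f,f'))\le Q(f)+Q(f').
$$

Equation (10) and $Q\ge0$ then give $Q(v)\le2J\beta X$. We also have $v_n\le2/|\omega_n|$ and $V\equiv\sum_{|\omega_n|\le E}v_n\ge J\beta/16\pi$.

Let $p$ be the probability vector equal to $v/V$ for $|\omega_n|\le E$ and zero elsewhere. For $u\ge0$ we have $Q(u)\le\|u\|^2$, so the Schwarz inequality for $Q$ gives $u\cdot Kv\le u\cdot v+\|u\|\sqrt{2J\beta X}$. The part of $v$ with $|\omega_n|>E$ has squared norm at most $C\beta X$. Dividing by $V$, we find

$$
u\cdot Kp\le u\cdot p+C\|u\|\sqrt{XT/J}\qquad\text{for all }u\ge0 . \tag{13}
$$

*(v) The interaction couples low and high frequencies.* Let $\varphi_k$ be the Fourier coefficient multiplying $S$ in $M$, and let $\partial=\partial/\partial\varphi_k$. Both $P$ and $PR$ are smooth in $\varphi_k$, so integration by parts gives

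$$
\langle R_{n+k,n}\,\partial\ln P\rangle=(\Gamma\mathbf 1)_n,\qquad
\langle|\partial\ln P|^2\rangle=\beta/U+N\,\mathbf 1\cdot\Gamma\mathbf 1 .
$$

The Schwarz (Cramér–Rao) inequality yields

$$
K_{n+k,n}\ge T\,|(\Gamma\mathbf 1)_n|^2/Y,\qquad Y=1/U+NX. \tag{14}
$$

Now take $\Lambda=C_1X$ with $C_1$ large. We average over $n$ with weight $p_n$, and uniformly over the $k$ with $\Lambda\le\nu\le2\Lambda$. There are at least $\beta\Lambda/4\pi$ such $k$. By Eqs. (9) and (12),

$$
\nu|(\Gamma\mathbf 1)_n|\ge|b_n|-|(\Gamma b)_n|\ge c_0-2/\Lambda-\sqrt{r_{n+k}\,(Kb^2)_n},
$$

where $b^2$ has entries $b_m^2$.

The average of $r_{n+k}$ is at most $4\pi X/\Lambda$ by Eq. (7). Since $\|b^2\|^2\le C\beta$, Eq. (13) bounds the average of $(Kb^2)_n$ by $4+C\sqrt{X/J}$. Either $J\le CX$, which already bounds $J$, or this average is at most $5$. In the second case we fix the absolute constant $C_1$ so that the average of $\nu|(\Gamma\mathbf 1)_n|$ is at least $c_0/2$.

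Let $u$ be the indicator of $\Lambda/2\le\omega_m\le3\Lambda$. Summing Eq. (14) over $k$ gives $u\cdot Kp\ge c/(XY)$. On the other hand $u\cdot p=0$ and $\|u\|^2\le C\beta X$, so Eq. (13) gives $u\cdot Kp\le CX/\sqrt J$.

In both cases $J\le CX^4Y^2$. Stability thus requires $\ln(1/T)\le CN^2(U+1/U)^6$, which proves the first assertion.

*(vi) The minimum is antiferromagnetic.* For a general bath, the determinant $\zeta_\alpha$ is built from the product of two Hilbert–Schmidt operators, $(i\partial_\tau+\varphi)^{-1}$ and $\Delta_\alpha$. It is therefore weakly continuous in $\Delta_\alpha\in L^2$, and $\ln|\zeta_\alpha|$ grows at most linearly in $\|\Delta_\alpha\|$, uniformly in $\varphi$. Hence $\Phi$ has a minimum on the closed convex cone of causal hybridizations. This minimum solves the DMFT equations, since otherwise $\Phi$ would decrease along the segment from $\Delta_\alpha(\tau)$ to the causal function $t^2G_\alpha(\beta-\tau)$.

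Hölder's inequality bounds $\mathcal Z$ by the geometric mean over $\alpha$ of the Gaussian averages of $|\zeta_\alpha|^N$. The reflection $\Delta(\tau)\to\Delta(\beta-\tau)$ conjugates $\zeta$. A minimum can therefore be chosen with the pattern stated in the theorem.

This minimum is not paramagnetic. For a paramagnetic solution, causality of the self-energy gives $|G|\le1/t$ in the upper half plane, so the bath has a bounded spectral density $\rho(\epsilon)$. The perturbations $\rho\to(1+x\eta)\rho$, with $\eta$ bounded and odd, are causal for small $x$. They are dense among staggered perturbations, because a function orthogonal to all of them has an entire Laplace transform that vanishes on a set of positive measure. One of them therefore lowers $\Phi$. ∎

To locate the first-order transition, we take $N$ large with $U$ of order $N$. We use the rotor representation [9], $c_\alpha=f_\alpha e^{-i\theta}$, with angular momentum $L=n-N/2$. The values of $L$ are integers for even $N$ and half-integers for odd $N$.

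The rotor then has level spacings of order $N$, while the $f$ fermions have energies of order one. The time-integrated $k$th cumulant of $e^{i\theta}$ is $O(N^{1-k})$, and it multiplies $k$ sums over $N$ colors. The effective action is thus proportional to $N$, and its saddle point gives the leading order. That saddle point is the one of Ref. [9]. The $f$ fermions are free with hopping $Zt$, and

$$
H_\theta=\frac U2L^2-h\cos\theta,\qquad Z=\langle\cos\theta\rangle^2,\qquad h=2Ne_0\sqrt Z , \tag{15}
$$

where $-e_0=-4t/3\pi$ is the kinetic energy of one free color. The Green function factorizes as $G(\tau)=G_f(\tau)G_\theta(\tau)$, with $G_\theta(\tau)=\langle e^{-i\theta(\tau)}e^{i\theta(0)}\rangle$.

For integer $L$, the ground-state energy of $H_\theta$ is $-h^2/U+7h^4/4U^3+\cdots$. Eliminating $h$ gives $\langle UL^2/2\rangle=UZ/4+7UZ^2/64+\cdots$. Adding the kinetic energy $-Ne_0Z$ reproduces the known Mott point $U_{c2}=4Ne_0=8ND/3\pi$ [8].

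Magnetism enters at order $N^0$. It therefore competes with the metal when $U_{c2}-U=O(\sqrt N)$ and $T=O(1/N)$, where $Z\ll1$ and $G_\theta\simeq e^{-U|\tau|/2}$.

Let $m_\alpha=\langle n_{A\alpha}-n_{B\alpha}\rangle/2$, and let $w_\pm(\tau)$ be the magnitudes of the particle and hole parts of $\Delta_\alpha$ on the time scale $1/U$. They contribute

$$
\sum_\pm\int_0^\infty d\tau\Big[\frac{w_\pm^2}{2t^2}-\Big(\frac12\pm m_\alpha\Big)w_\pm G_\theta\Big]
$$

to Eq. (2), while the second cumulant summed over colors is $O(1/N)$. The minimum over $w_\pm$ is the superexchange energy $-(t^2/U)(\frac14+m_\alpha^2)$. The other corrections of order $N^0$ vanish with $Z$ and $T$. Thus

$$
\Phi=\frac{U-U_{c2}}4Z+\frac{7U}{64}Z^2+\sum_\alpha\Big[f(Z,m_\alpha)+e_0Z-\frac{t^2}Um_\alpha^2\Big]-\frac{Nt^2}{4U}+o(1), \tag{16}
$$

where $f(Z,m)$ is the free energy of one free color with hopping $Zt$ and staggered density $m$.

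Two overlapping ranges cover all $Z$. For $Z\gg1/N$, the bandwidth greatly exceeds both $T$ and $t^2/U$, and the minimized sum in Eq. (16) is $o(1)$. The first two terms have their minimum $-(U_{c2}-U)^2/7U$ at $Z=8(U_{c2}-U)/7U$.

For $Z\ll N^{-1/2}$, the first two terms are $o(1)$. Moreover $f+e_0Z\ge-Ts(m)$, with equality at $Z=0$, where $s(m)$ is the binary entropy of the occupation $\frac12+m$. The minimum in this range is the Curie–Weiss insulator, with Néel temperature $T_N=D^2/8U$.

The two minima cross at

$$
U_*(T)=\frac{8ND}{3\pi}-\frac D2\sqrt{7N\,W(T/T_N)}+o(\sqrt N),\qquad
W(x)=\max_m\Big[m^2+\frac x2s(m)\Big]. \tag{17}
$$

Here $W(0)=1/4$, and $W(x)=(x/2)\ln2$ for $x\ge1$. For $T<T_N$ both $Z$ and $m$ jump, so the magnetic and metal-insulator transitions coincide and are of first order. For $T>T_N$ the same line is the Mott transition. The continuous Néel line ends on it at $U\simeq U_{c2}-D\sqrt{7N\ln2/8}$. This derives, and makes quantitative, the large-$N$ phase diagram anticipated in Ref. [3].

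We next consider an odd number of components. The weight $P$ is no longer positive, so the theorem does not apply. The charges $n=(N\pm1)/2$ are now degenerate, and hopping survives at $U=\infty$.

We assume that the paramagnet is a local Fermi liquid as $T\to0$. This is the standard DMFT behavior at non-integer filling [4], and it is what Eq. (15) gives at large $N$. Precisely, we assume that $\Sigma(i\omega)=-i\sigma(\omega)$ with $\sigma\simeq(Z^{-1}-1)\omega$ and $Z>0$, and that the impurity vertex has a zero-temperature limit that is continuous where its frequencies vanish. *Under this assumption, the paramagnet is unstable to staggered order below a positive temperature for every odd $N\ge3$ and every $0<U\le\infty$.*

To show this, define the static vertex by

$$
\delta\Sigma_\alpha(i\omega)=\sum_{\alpha'}\int\frac{d\omega'}{2\pi}F^{\alpha\alpha'}(\omega,\omega')\,G(i\omega')^2\,\delta\Delta_{\alpha'}(i\omega').
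$$

As $T\to0$, the second-order change of $\Phi$ becomes $\mathcal Q(v)/2t^2$, with

$$
\mathcal Q(v)=\int\frac{d\omega}{2\pi}(1-t^2g^2)v^2+t^2\!\int\frac{d\omega\,d\omega'}{(2\pi)^2}\,(g^2v)(\omega)\,F(\omega,\omega')\,(g^2v)(\omega'). \tag{18}
$$

Here $F=F^{\alpha\alpha}$ if a single color is perturbed, and $F=F^{\alpha\alpha}-F^{\alpha\alpha'}$ for a traceless perturbation. The Dyson equation $1/g=\omega+\sigma+t^2g$ gives $1-t^2g^2\simeq|\omega|/Zt$ at small $\omega$.

We use two exact properties of the vertex [13], both of which also hold at $U=\infty$ [14]. Antisymmetry gives $F^{\alpha\alpha}(0,0)=0$. Conservation of color $\alpha$ gives the Ward identity

$$
\sigma(\omega+\nu)-\sigma(\omega)=-\!\int\frac{d\omega'}{2\pi}F^{\alpha\alpha}(\omega,\omega';\nu)\,g(\omega')g(\omega'+\nu)\big[\nu+t^2g(\omega'+\nu)-t^2g(\omega')\big], \tag{19}
$$

where $\nu$ is the transferred frequency. As $\nu\to0$, the interval $-\nu<\omega'<0$ contributes $\nu F^{\alpha\alpha}(\omega,0)/\pi t$, which vanishes at $\omega=0$. What remains is

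$$
\frac1Z-1=-\int_{\omega\ne0}\frac{d\omega}{2\pi}F^{\alpha\alpha}(0,\omega)\,g^2\Big(1+t^2\frac{dg}{d\omega}\Big). \tag{20}
$$

The left side is positive, since the spectral representation makes $\sigma(\omega)/\omega$ positive and non-increasing for $\omega>0$ when $U>0$. Hence there is a bounded even function $u$ of compact support with

$$
\kappa\equiv\int\frac{d\omega}{2\pi}F^{\alpha\alpha}(0,\omega)\,g^2u\ne0 .
$$

Let $v_\ell=\pi/(\ell|\omega|)$ for $e^{-2\ell}<|\omega|/t<e^{-\ell}$, and zero elsewhere, so that $\int v_\ell\,d\omega/2\pi=1$. Perturb one color and let $\ell\to\infty$. The first term of $\mathcal Q(v_\ell)$ vanishes as $\pi/Zt\ell$, and the second tends to $F^{\alpha\alpha}(0,0)/t^2=0$. The cross term with $u$ tends to $\kappa$, so

$$
\mathcal Q(u+xv_\ell)\to\mathcal Q(u)+2x\kappa .
$$

This is negative for a suitable $x$. Fix such an $x$ and a sufficiently large $\ell$. The Matsubara sums converge to Eq. (18), so the second variation is negative at all sufficiently small $T>0$, as claimed. The argument needs neither a small parameter nor the sign of the quasiparticle interaction.

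At large $N$ we can calculate $T_c$. For a traceless perturbation, $F(0,0)=-F^{\alpha\alpha'}(0,0)$, and this static response follows from the saddle point.

Perturb color $\alpha'$ by a low-frequency $v$, and put $v_0=\int v\,d\omega/2\pi$. The $f$ fermions feel the perturbation $Zv$, and $G_f(i0)^2=-1/(Zt)^2$. Hence $\delta G_f=-v/Zt^2$ and $\delta n_{\alpha'}=-v_0/Zt^2$. By particle-hole symmetry, $Z$ does not respond at first order.

The compressibility of the rotor is only $O(1/N)$. The constraint $L=n-N/2$ is therefore restored by a shift $\delta\epsilon_f=\delta n_{\alpha'}/N\Pi$ of the common $f$ level, where

$$
\Pi=\int\frac{d\omega}{2\pi}|G_f(i\omega)|^2=\frac4{3\pi Zt}.
$$

Since $\delta\Sigma_\alpha=\delta\epsilon_f/Z$, we obtain $F^{\alpha\alpha'}(0,0)=1/(N\Pi Z^2)=3\pi t/(4NZ)$.

A second contribution of the same order comes from times $\tau=O(1/N)$. There $\delta G(\tau)=G_\theta(\tau)\,\delta G_f(\tau=0)$, so $(1-K)v$ equals $v_0[1-G_\theta(\tau)/Z]$ in the time domain. Adding a component $w(\tau)$ on this time scale changes $\mathcal Q$ by

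$$
\int d\tau\,\big[w^2+2v_0w\,(1-G_\theta/Z)\big].
$$

The omitted term $w\cdot Kw$ is $O(N^{-2})$. Components at frequencies of order $t$ couple to $v$ through a vertex of order $1/N$, so they also contribute only $O(N^{-2})$. Minimizing over $w$ gives

$$
\mathcal Q=\int\frac{d\omega}{2\pi}\frac{|\omega|}{Zt}v^2-v_0^2\Big[\frac{3\pi}{4NZt}+\int_{-\infty}^\infty\Big(\frac{G_\theta}Z-1\Big)^2d\tau\Big]. \tag{21}
$$

At fixed $v_0$, the first term is smallest for $v\propto1/|\omega|$ on $T\lesssim|\omega|\lesssim Zt$. To logarithmic accuracy it then equals $\pi v_0^2/[Zt\ln(D/T)]$. The instability therefore occurs at

$$
\ln\frac D{T_c}\simeq\frac1\lambda,\qquad
\lambda=\frac3{4N}+\frac t{\pi Z}\int_{-\infty}^\infty\big[G_\theta(\tau)-Z\big]^2d\tau . \tag{22}
$$

The first term of $\lambda$ is the screened on-site repulsion, and the second is superexchange. A strongly polarized state cannot pre-empt this instability, since it costs kinetic energy of order $N$ and gains energy of order one. The kernel (3) is the same for all traceless patterns. The color-density-wave and color-selective AF states therefore appear at the same $T_c$, which explains the agreement found numerically in Ref. [3].

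For odd $N$ and $U=\infty$, only $L=\pm\frac12$ remain, and $e^{i\theta}$ is the raising operator of a two-level system. Equation (15) gives $Z=1/4$, a level splitting $h=Ne_0$, and $G_\theta=(1+e^{-h|\tau|})/4$. The superexchange term is then $t/(4\pi Ne_0)=3/(16N)$. Hence $\lambda=15/(16N)$, and

$$
T_c(U=\infty)=D\exp\Big[-\frac{16}{15}N+o(N)\Big]\qquad(N\text{ odd}). \tag{23}
$$

For $U\gg ND$, the admixture of $L=\pm\frac32$ gives $Z=(1+2h/U)/4$ and $G_\theta-Z\simeq\frac14e^{-h|\tau|}+\frac12e^{-U|\tau|}$, with $h$ fixed by Eq. (15). Then

$$
N\lambda=\frac{15}{16}+\frac{9ND}{8\pi U}+\cdots,
$$

so $T_c$ approaches its limit from above, as it does in the $N=3$ data [3].

If the prefactor is ignored, each step $N\to N+2$ lowers the limit by $e^{-32/15}\approx0.12$. Starting from the published value for $N=3$, this suggests $T_c\sim0.002D$ for $N=5$. This number is only an extrapolation to small $N$.

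Equation (22) also applies to even $N$ at fixed $U/U_{c2}<1$. The correlated metal on the weak-coupling side of the line (17) thus orders at an exponentially small temperature, in accordance with the theorem.

In summary, we have extended the DMFT phase diagram of the half-filled SU($N$) Hubbard model from $N\le6$ to arbitrary $N$. For even $N$ we have proved AF order at positive temperature for every finite $U>0$, and we have obtained the first-order line at large $N$. For odd $N$ we have shown that no paramagnetic Fermi liquid is stable at low temperature, even at $U=\infty$, and we have found the exponent $16N/15$ of the limiting critical temperature. Removing the Fermi-liquid assumption at finite odd $N$ remains open.

---

[1] S. Taie *et al.*, Nat. Phys. **8**, 825 (2012); Nat. Phys. **18**, 1356 (2022).

[2] H.-J. Shao *et al.*, Nature **632**, 267 (2024).

[3] H. Yanatori and A. Koga, *Finite Temperature Phase Transitions in the SU(N) Hubbard model*, arXiv:1603.02647.

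[4] A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[5] A. Golubeva *et al.*, Phys. Rev. B **95**, 125108 (2017), arXiv:1612.06258.

[6] P. Kopietz, *Antiferromagnetic symmetry breaking in the half filled Hubbard model in infinite dimensions*, arXiv:cond-mat/9305005.

[7] A. Mishra and A. Senthilkumar, *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527.

[8] S. Florens, A. Georges, G. Kotliar, and O. Parcollet, Phys. Rev. B **66**, 205102 (2002).

[9] S. Florens and A. Georges, Phys. Rev. B **70**, 035114 (2004).

[10] G. Kotliar, Eur. Phys. J. B **11**, 27 (1999).

[11] C. Vafa and E. Witten, Commun. Math. Phys. **95**, 257 (1984).

[12] J. Yoo, S. Chandrasekharan, R. K. Kaul, D. Ullmo, and H. U. Baranger, J. Phys. A **38**, 10307 (2005).

[13] K. Yamada, Prog. Theor. Phys. **54**, 316 (1975); A. Yoshimori, Prog. Theor. Phys. **55**, 67 (1976); A. Oguri and A. C. Hewson, Phys. Rev. Lett. **120**, 126802 (2018).

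[14] *Three-body Fermi liquid corrections for an infinite-U SU(N) Anderson impurity model*, arXiv:2411.10778.
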